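\documentclass[10pt,reqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}^n}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\dvol}{\,\mathrm{dvol}}

\title{\Large\textsc{Hyperbolic rearrangement and isoperimetric inequality for lightcones in Minkowski spacetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
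In this paper, we give a short, self-contained proof of Le's isoperimetric inequality in the Minkowski spacetime $\mathbb{M}^{n,1}$, $n\geq 2$, which bounds the volume of the domain of dependence of a finite lightcone by a power of its perimeter. The proof covers open and closed lightcones with semicontinuous boundaries, and it includes the case of equality.

We encode the domain of dependence by one $1$-Lipschitz function on the hyperbolic space. The perimeter bounds the exponential growth of the sublevel sets of this function, and such a bound is unaffected by rearrangement. A single radial rearrangement then yields both the inequality and the extremal lightcones.

As a further consequence, the comparison remains true when the volume is weighted by any nonnegative function of the proper time from the vertex.
\end{abstract}

\tableofcontents

\section{Introduction}
In the Euclidean space, the perimeter of a set controls its volume, and balls are the extremal sets (see \cite{BZ88}). A region of the Minkowski spacetime can be enclosed by null hypersurfaces, so a Lorentzian isoperimetric inequality has to compare other quantities.

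\subsection{Volume of domain of dependence and perimeter of lightcone}
One line of work bounds the area of a spacelike hypersurface by a spacetime volume. It includes the inequality of Bahn and Ehrlich \cite{BaE99}, its simpler proofs and quantitative version by Lange and Peteranderl \cite{LP25}, and the inequality of Cavalletti and Mondino \cite{CM24} under timelike Ricci bounds. Another line compares a spacelike submanifold with its boundary, as in the work of Tsai and Wang \cite{TW22}.

Le \cite{Le23} posed and solved the following problem, in which the objects compared differ by two dimensions.

\begin{problem}
Cut the future lightcone of the origin of $\mathbb{M}^{n,1}$ along a closed spacelike section $S$, and let $C$ be the part below $S$. Given the area of $S$, how large can the volume of the domain of dependence $\calD(C)$ be, and for which $S$ is it largest?
\end{problem}

\begin{theorem}[Le; rough version]
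Let $n\geq2$, and write $\omega_n$ for the volume of the unit ball of $\mathbb{R}^n$. Then
\[
\frac{|\calD(C)|}{2\omega_n/(n+1)}\leq\Big(\frac{|S|}{n\omega_n}\Big)^{\frac{n+1}{n-1}},
\]
with equality exactly when $S$ lies in a spacelike hyperplane.
\end{theorem}

We give a new proof of this theorem in the full generality of \cite[theorems 6.1 and 6.2]{Le23}. The precise statements are theorems \ref{thm main} and \ref{thm open closed}. For closed lightcones, the equality statement of \cite{Le23} needs a small correction on null sets of directions, see remark \ref{rem spike}.

\subsection{Exit function and rearrangement}
For $p$ in the unit hyperboloid $\HH$, the timelike ray from the origin through $p$ leaves $\calD(C)$ at a proper time which we write as $2e^{-w(p)}$. For the lightcone truncated at $t=1$, the function $w$ is the hyperbolic distance $s$ from $e_0=(1,0,\dots,0)$. For any lightcone with the same perimeter, direct computation gives three facts.
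\begin{enumerate}[label=\alph*.]
\item $|\calD(C)|$ is a fixed multiple of $\int_{\HH}e^{-(n+1)w}$.
\item $w$ is $1$-Lipschitz.
\item $|\{w<a\}|\leq c_ne^{(n-1)a}$ for all $a$, where $c_ne^{(n-1)R}$ is the asymptotic volume of a geodesic ball of radius $R$.
\end{enumerate}
All three pass to the radially increasing rearrangement $u$ of $w$. For $u$, facts b and c force $u\geq s$, and then a gives the inequality. If equality holds, then $w$ has a point where it is at most $0$, and this point is the normal of the truncating hyperplane.

The only earlier proof we know is that of \cite{Le23}, which polarises the lightcones themselves. It needs a compactness theory for their domains of dependence, the invariance of a closure under polarisation, slicing by sets of finite perimeter, and the semicontinuity of the perimeter. It treats equality by a separate analysis of bisecting hyperplanes and null generators. None of these steps is needed here, because $u$ is not required to come from a lightcone and the perimeter enters the inequality only through c.

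Several ingredients are not new. The use of reflections for this problem, the slicing by hyperboloids, and the reading of the lightcone as boundary data at infinity of $\HH$ all appear in \cite[sections 3 and 4.4, corollary 8.10]{Le23}. Writing achronal hypersurfaces as graphs over $\HH$ is standard, see \cite{LP25}. The rearrangement result, proposition \ref{prop rearr}, is a classical functional form of Schmidt's isoperimetric theorem in the hyperbolic space \cite{Sc48}. We prove it in full, by the polarisation and compactness argument of Baernstein and Taylor \cite{BT76} (see also \cite{Ben84}, \cite{Bae19}). The limit in section \ref{sec ineq} is analogous to the usual deduction of Urysohn's inequality from the Brunn--Minkowski inequality. What we add is the bound c, its combination with b, and the resulting argument for equality. No result of these references is used in the proof.

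\subsection{Other inequalities}
The same proof compares volumes weighted by an arbitrary nonnegative function of the proper time, see corollary \ref{coro weight}. We do not revisit the further applications of Lorentz polarisation in \cite[sections 7--9]{Le23}.

\section{Notions for finite lightcone and its domain of dependence}
Throughout, $n\geq2$ and $\langle(t,x),(t',x')\rangle=-tt'+x\cdot x'$. The future lightcone of the origin $o$ and the unit hyperboloid are
\[
C_0=\{r(1,\theta):r\geq0,\ \theta\in\Sph\},
\qquad
\HH=\{p=(t,x):\langle p,p\rangle=-1,\ t>0\}.
\]
The distance on $\HH$ is given by $\cosh d(p,q)=-\langle p,q\rangle$. We put $s(p)=d(p,e_0)$ and $B_R=\{s<R\}$. In the polar coordinates $p=(\cosh s,\vartheta\sinh s)$, the volume form is $\sinh^{n-1}s\,\ed s\,\ed\vartheta$. Hence
\begin{equation}\label{eqn ball}
\lim_{R\to\infty}e^{-(n-1)R}|B_R|=c_n:=\frac{n\omega_n}{(n-1)2^{n-1}}.
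\end{equation}
For $\theta\in\Sph$ and $p\in\HH$ define
\begin{equation}\label{eqn b}
b_\theta(p)=-\langle p,(1,\theta)\rangle=\cosh s-(\vartheta\cdot\theta)\sinh s.
\end{equation}
Thus $b_\theta(p)\geq e^{-s}$, with equality for $\theta=\vartheta$.

\subsection{Finite lightcone and perimeter}
\begin{definition}
Let $f$ be a Borel function on $\Sph$ with $0<\inf f\leq\sup f<\infty$. Put
\[
C_f=\{r(1,\theta):0\leq r<f(\theta)\},
\qquad
\calC_f=\{r(1,\theta):0\leq r\leq f(\theta)\}.
\]
A finite lightcone with parameterisation function $f$ is any set $C$ with $C_f\subset C\subset\calC_f$. Its perimeter is
\[
P(f)=\int_{\Sph}f^{n-1}\,\ed\theta.
\]
Its domain of dependence $\calD(C)$ consists of the points $q$ such that every inextensible causal curve through $q$ meets $C$.
\end{definition}

The open finite lightcones of \cite{Le23} are the sets $C_f$ with $f$ lower semicontinuous. The closed ones are the sets $\calC_f$ with $f$ upper semicontinuous. For Lipschitz $f$, the section $\{r=f(\theta)\}$ carries $f^2$ times the round metric, so $P(f)$ is its area.

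\begin{example}\label{ex plane}
For $l>0$ and $v\in\HH$, the spacelike hyperplane $\{z:-\langle z,v\rangle=l\}$ cuts $C_0$ along the graph of
\[
f_{l,v}(\theta)=l/b_\theta(v).
\]
Every section of $C_0$ by a spacelike hyperplane has this form. For $v=e_0$ we get $f\equiv l$. The section is then a round sphere of radius $l$, and the domain of dependence is the double cone $\{|x|\leq t<2l-|x|\}$. By Lorentz invariance, for every $v$,
\[
P(f_{l,v})=n\omega_nl^{n-1},
\qquad
|\calD(C_{f_{l,v}})|=\frac{2\omega_n}{n+1}\,l^{n+1}.
\]
\end{example}

\subsection{Exit function of domain of dependence}
\begin{definition}
The exit function $w:\HH\to\mathbb{R}$ of a finite lightcone with parameterisation function $f$ is defined by
\begin{equation}\label{eqn w}
e^{-w(p)}=\inf_{\theta\in\Sph}f(\theta)\,b_\theta(p).
\end{equation}
\end{definition}

\begin{lemma}\label{lem volume}
The set $\calD(C)$ is contained in $J^+(o)=\{t\geq|x|\}$. For $\tau>0$ and $p\in\HH$,
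\begin{equation}\label{eqn exit}
\tau<2e^{-w(p)}\quad\Rightarrow\quad\tau p\in\calD(C)\quad\Rightarrow\quad\tau\leq2e^{-w(p)}.
\end{equation}
Consequently
\begin{equation}\label{eqn volume}
|\calD(C)|=\frac{2^{n+1}}{n+1}\int_{\HH}e^{-(n+1)w}\dvol.
\end{equation}
\end{lemma}
\begin{proof}
If $q=(t,x)$ has $t<|x|$, choose $\theta$ with $t<x\cdot\theta$. The linear function $t-x\cdot\theta$ is a negative constant on the null line $q+\mathbb{R}(1,\theta)$, and it is nonnegative on $C_0$. So this line misses $C$, and $q\notin\calD(C)$.

Now let $q=\tau p$ and put $r_\theta=\tau/(2b_\theta(p))$. For $z=r(1,\theta)$ we have
\begin{equation}\label{eqn interval}
\langle q-z,q-z\rangle=2\tau b_\theta(p)\,(r-r_\theta).
\end{equation}

Suppose $\tau<2e^{-w(p)}$, so that $r_\theta<f(\theta)$ for all $\theta$. An inextensible causal curve through $q$ reaches $\{t<0\}$, so it crosses $C_0$ at some $z=r(1,\theta)$. Since $q-z$ is causal, \eqref{eqn interval} gives $r\leq r_\theta<f(\theta)$. Hence $z\in C$, and $q\in\calD(C)$.

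Suppose $\tau>2e^{-w(p)}$. Then $r_\theta>f(\theta)$ for some $\theta$, so $z=r_\theta(1,\theta)\notin C$. By \eqref{eqn interval}, the line $y(\lambda)=z+\lambda(q-z)$ is null. Moreover $\langle y(\lambda),y(\lambda)\rangle=2\lambda\langle z,q\rangle=-\lambda\tau^2$, so the line meets $C_0$ only at $z$. Hence $q\notin\calD(C)$.

Finally, $C_0$ has zero volume, and the volume form in the coordinates $(\tau,p)$ is $\tau^n\,\ed\tau\dvol$. Integrating in $\tau$ gives \eqref{eqn volume}.
\end{proof}

\begin{lemma}\label{lem w}
The exit function has the following properties.
\begin{enumerate}[label=\alph*.]
\item It is $1$-Lipschitz, and $|w-s|\leq\sup|\log f|$. In particular $w=s$ when $f\equiv1$.
\item If $P(f)=n\omega_n$, then $|\{w<a\}|\leq c_ne^{(n-1)a}$ for every $a\in\mathbb{R}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eqn b} and \eqref{eqn w}, in polar coordinates,
\begin{equation}\label{eqn bounds}
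s-\log f(\vartheta)\ \leq\ w(s,\vartheta)\ \leq\ s-\log\inf f.
\end{equation}
\begin{enumerate}[label=\textit{\alph*}.]
\item The bound on $|w-s|$ follows from \eqref{eqn bounds}. Along a unit speed geodesic $\sigma\mapsto p\cosh\sigma+\xi\sinh\sigma$, the function $b_\theta$ has the form $\alpha e^{\sigma}+\beta e^{-\sigma}$. It is positive for all $\sigma$, so $\alpha,\beta\geq0$. Therefore $\log b_\theta$ is $1$-Lipschitz, and so is $w=\sup_\theta(-\log f(\theta)-\log b_\theta)$.

\item By \eqref{eqn bounds}, $w(s,\vartheta)<a$ implies $s<a+\log f(\vartheta)$. Using $\sinh s\leq e^s/2$, we obtain
\[
|\{w<a\}|\leq\int_{\Sph}\int_{-\infty}^{a+\log f(\vartheta)}\Big(\frac{e^s}{2}\Big)^{n-1}\ed s\,\ed\vartheta
=\frac{P(f)}{(n-1)2^{n-1}}\,e^{(n-1)a}=c_ne^{(n-1)a}.\qedhere
\]
\end{enumerate}
\end{proof}

\section{Reflection and polarisation in hyperbolic space}

\subsection{Definition}
Let $p,q\in\HH$ with $s(p)<s(q)$. The vector $p-q$ is spacelike; let $\nu$ be the unit vector in its direction. The reflection $\gamma x=x-2\langle x,\nu\rangle\nu$ is an isometry of $\HH$ which exchanges $p$ and $q$. It also exchanges the half spaces $H_\pm=\{x\in\HH:\pm\langle x,\nu\rangle>0\}$ and fixes their common boundary. Both $p$ and $e_0$ lie in $H_+$. Since $\cosh s(\gamma x)=\cosh s(x)+2\langle x,\nu\rangle\langle e_0,\nu\rangle$, we have
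\begin{equation}\label{eqn closer}
s(x)<s(\gamma x)\qquad\text{for }x\in H_+.
\end{equation}

\begin{definition}
The polarisation of $u:\HH\to\mathbb{R}$ with respect to $\gamma$ is
\[
u^\gamma=\min\{u,u\circ\gamma\}\ \text{ on }\overline{H_+},
\qquad
u^\gamma=\max\{u,u\circ\gamma\}\ \text{ on }\overline{H_-}.
\]
Two functions on $\HH$ are equimeasurable if they push the volume forward to the same measure on $\mathbb{R}$.
\end{definition}

\subsection{Radial rearrangement of Lipschitz function}
\begin{proposition}\label{prop rearr}
Let $w:\HH\to\mathbb{R}$ be $1$-Lipschitz, with $|w-s|\leq M$ for some constant $M$. There is a $1$-Lipschitz function $u$, equimeasurable with $w$, such that $u(p)\leq u(q)$ whenever $s(p)<s(q)$.
\end{proposition}
\begin{proof}
Let $\calF$ be the set of $1$-Lipschitz functions $u$ which are equimeasurable with $w$ and satisfy $|u-s|\leq M$. It contains $w$. For $u\in\calF$ put
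\[
J(u)=\int_{\HH}e^{-nu}e^{-s}\dvol.
\]

\medskip\noindent\underline{\textsc{Step 1.}} \emph{$J$ attains its maximum on $\calF$.}
By the Arzel\`a--Ascoli theorem, some maximising sequence $u_k$ converges locally uniformly to a $1$-Lipschitz function $u$ with $|u-s|\leq M$. If $\phi$ is continuous with compact support in $\mathbb{R}$, the functions $\phi\circ u_k$ vanish outside a common ball. Hence $\int\phi\circ u=\lim\int\phi\circ u_k=\int\phi\circ w$, and so $u\in\calF$. The integrands of $J(u_k)$ are dominated by the integrable function $e^{nM-(n+1)s}$, so $u$ is a maximiser.

\medskip\noindent\underline{\textsc{Step 2.}} \emph{The polarisation $u^\gamma$ belongs to $\calF$.}
It is $1$-Lipschitz on each of $\overline{H_+}$ and $\overline{H_-}$, and the two definitions agree on the common boundary. Splitting a geodesic where it crosses this boundary shows that $u^\gamma$ is $1$-Lipschitz on $\HH$. On each pair $\{x,\gamma x\}$, polarisation only permutes the two values of $u$. As $\gamma$ preserves volume, $u^\gamma$ is equimeasurable with $u$. Finally, $s^\gamma=s$ by \eqref{eqn closer}, so polarising the inequalities $s-M\leq u\leq s+M$ gives $|u^\gamma-s|\leq M$.

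\medskip\noindent\underline{\textsc{Step 3.}} \emph{The maximiser is monotone.}
Given $s(p)<s(q)$, take the reflection $\gamma$ exchanging $p$ and $q$. Pairing $x$ with $\gamma x$, we find
\[
0\geq J(u^\gamma)-J(u)=\int_{H_+}\big(e^{-nu(\gamma x)}-e^{-nu(x)}\big)_+\big(e^{-s(x)}-e^{-s(\gamma x)}\big)\dvol(x),
\]
where $y_+=\max\{y,0\}$. The first factor is continuous and nonnegative, and the second is positive by \eqref{eqn closer}. So the first factor vanishes throughout $H_+$. At $x=p$ this says $u(p)\leq u(q)$.
\end{proof}

\section{Proof of the isoperimetric inequality}\label{sec ineq}
In this section and the next, $C$ is a finite lightcone with $P(f)=n\omega_n$ and $w$ is its exit function. By lemma \ref{lem w}.a, proposition \ref{prop rearr} applies to $w$. Let $u$ be the function it provides.

\begin{proposition}\label{prop ineq}
We have $u\geq s$ on $\HH$, and $|\calD(C)|\leq\frac{2\omega_n}{n+1}$.
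\end{proposition}
\begin{proof}
Fix $q\neq e_0$ and put $R=s(q)$. Then $u\leq u(q)$ on $B_R$. Since $u$ is $1$-Lipschitz, $u<u(q)+T$ on $B_{R+T}$ for every $T>0$. By equimeasurability and lemma \ref{lem w}.b,
\[
|B_{R+T}|\leq|\{u<u(q)+T\}|=|\{w<u(q)+T\}|\leq c_ne^{(n-1)(u(q)+T)}.
\]
Divide by $c_ne^{(n-1)T}$ and let $T\to\infty$. By \eqref{eqn ball}, we get $R\leq u(q)$. Thus $u\geq s$ away from $e_0$, and at $e_0$ by continuity.

Since $s$ is the exit function of $C_1$, formula \eqref{eqn volume} and equimeasurability give
\begin{equation}\label{eqn chain}
|\calD(C)|=\frac{2^{n+1}}{n+1}\int_{\HH}e^{-(n+1)u}\dvol
\leq\frac{2^{n+1}}{n+1}\int_{\HH}e^{-(n+1)s}\dvol=|\calD(C_1)|=\frac{2\omega_n}{n+1}.
\end{equation}
This proves the proposition.
\end{proof}

\section{Identification of extremal lightcones}
\begin{proposition}\label{prop equality}
We have $|\calD(C)|=\frac{2\omega_n}{n+1}$ if and only if, for some $v\in\HH$, $f\geq f_{1,v}$ everywhere and $f=f_{1,v}$ almost everywhere.
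\end{proposition}
\begin{proof}
Equality in \eqref{eqn chain} forces $u=s$, since both functions are continuous. Then $|\{w<a\}|=|B_a|>0$ for every $a>0$, so $\inf w\leq0$. As $w-s$ is bounded, the infimum is attained at some $v\in\HH$. By \eqref{eqn w}, the inequality $w(v)\leq0$ says that $f\geq f_{1,v}$ everywhere. Example \ref{ex plane} gives $P(f_{1,v})=n\omega_n=P(f)$, hence $f=f_{1,v}$ almost everywhere.

Conversely, if $f\geq f_{1,v}$, then $\calD(C)$ contains $\calD(C_{f_{1,v}})$, whose volume is $\frac{2\omega_n}{n+1}$. Equality follows from proposition \ref{prop ineq}.
\end{proof}

\section{Summary on the inequality and its weighted form}

\subsection{Statements for open and closed finite lightcones}
Replacing $C$ by $\lambda C$ multiplies the perimeter by $\lambda^{n-1}$ and the volume of the domain of dependence by $\lambda^{n+1}$. Propositions \ref{prop ineq} and \ref{prop equality} therefore give the following theorem.

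\begin{theorem}\label{thm main}
Let $n\geq2$, and let $C\subset\mathbb{M}^{n,1}$ be a finite lightcone with parameterisation function $f$. Then
\begin{equation}\label{eqn main}
\frac{|\calD(C)|}{2\omega_n/(n+1)}\leq\Big(\frac{1}{n\omega_n}\int_{\Sph}f^{n-1}\,\ed\theta\Big)^{\frac{n+1}{n-1}}.
\end{equation}
Equality holds if and only if there are $l>0$ and $v\in\HH$ such that $f\geq f_{l,v}$ everywhere and $f=f_{l,v}$ almost everywhere.
\end{theorem}

Following \cite{Le23}, call a closed finite lightcone plump if it is the closure of its interior in $C_0$.

\begin{theorem}\label{thm open closed}
Inequality \eqref{eqn main} holds for all open and all closed finite lightcones.
\begin{enumerate}[label=\alph*.]
\item An open finite lightcone $C_f$ gives equality if and only if it is truncated by a spacelike hyperplane, that is, $f=f_{l,v}$ for some $l$ and $v$.
\item A closed finite lightcone $\calC_f$ gives equality if and only if $f=f_{l,v}$ almost everywhere for some $l$ and $v$. If $\calC_f$ is plump, this is equivalent to $f=f_{l,v}$ everywhere.
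\end{enumerate}
\end{theorem}
\begin{proof}
We apply theorem \ref{thm main} and use that an open null subset of $\Sph$ is empty.
\begin{enumerate}[label=\textit{\alph*}.]
\item For lower semicontinuous $f$, the set $\{f>f_{l,v}\}$ is open. In the case of equality it is null, hence empty.

\item For upper semicontinuous $f$, the set $\{f<f_{l,v}\}$ is open. So $f=f_{l,v}$ almost everywhere already implies $f\geq f_{l,v}$ everywhere, which proves the first assertion. In this situation no interior point $r(1,\theta)$ of $\calC_f$ has $r>f_{l,v}(\theta)$, for otherwise $f>f_{l,v}$ near $\theta$. Thus the interior of $\calC_f$ lies in the closed set $\calC_{f_{l,v}}$. If $\calC_f$ is plump, taking closures gives $f\leq f_{l,v}$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}\label{rem spike}
The words ``almost everywhere'' in part b cannot be removed. Let $f=2$ at one point of $\Sph$ and $f=1$ elsewhere. Then $\calC_f$ is a closed finite lightcone which gives equality but is not truncated by a hyperplane. The equality statement of \cite[theorem 6.2]{Le23} should therefore be read up to such null sets, or for plump lightcones.
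\end{remark}

\begin{remark}
The assumption $\inf f>0$ is automatic for positive lower semicontinuous $f$. For a closed lightcone, it says that $o$ is an interior point. If $f$ is positive but $\inf f=0$, the right side of \eqref{eqn w} vanishes identically. The proof of lemma \ref{lem volume} then gives $|\calD(C)|=0$, and \eqref{eqn main} is strict.
\end{remark}

\subsection{Implication for weighted volumes}
\begin{corollary}\label{coro weight}
Let $C$ be a finite lightcone of perimeter $n\omega_nl^{n-1}$, and let $\tau=\sqrt{t^2-|x|^2}$ be the proper time from $o$. For every Borel function $\Phi\geq0$,
\[
\int_{\calD(C)}\Phi(\tau)\,\ed t\,\ed x\leq\int_{\calD(C_l)}\Phi(\tau)\,\ed t\,\ed x.
\]
\end{corollary}
\begin{proof}
By scaling, assume $l=1$. By \eqref{eqn exit}, the left side equals
\[
\int_0^\infty\Phi(\tau)\,\tau^n\,\big|\{w<\log(2/\tau)\}\big|\,\ed\tau,
\]
and the right side is the same expression with $s$ in place of $w$. Proposition \ref{prop ineq} gives $|\{w<a\}|=|\{u<a\}|\leq|\{s<a\}|$ for every $a$.
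\end{proof}

\begin{thebibliography}{BaE99}

\bibitem[Bae19]{Bae19} A. Baernstein II, \emph{Symmetrization in Analysis}, with D. Drasin and R. Laugesen, Cambridge University Press, 2019.

\bibitem[BT76]{BT76} A. Baernstein II and B. A. Taylor, Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space, \emph{Duke Math. J.} 43 (1976), 245--268.

\bibitem[BaE99]{BaE99} H. Bahn and P. Ehrlich, A Brunn--Minkowski type theorem on the Minkowski spacetime, \emph{Canad. J. Math.} 51 (1999), 449--469.

\bibitem[Ben84]{Ben84} Y. Benyamini, Two-point symmetrization, the isoperimetric inequality on the sphere and some applications, \emph{Texas Functional Analysis Seminar 1983--1984}, Longhorn Notes, 53--76.

\bibitem[BZ88]{BZ88} Yu. D. Burago and V. A. Zalgaller, \emph{Geometric Inequalities}, Springer, 1988.

\bibitem[CM24]{CM24} F. Cavalletti and A. Mondino, A sharp isoperimetric-type inequality for Lorentzian spaces satisfying timelike Ricci lower bounds, arXiv:2401.03949.

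\bibitem[LP25]{LP25} C. Lange and J. W. Peteranderl, Quantitative Lorentzian isoperimetric inequalities in conical Minkowski spacetimes, arXiv:2510.26755.

\bibitem[Le23]{Le23} P. Le, Lorentz polarisation and isoperimetric inequality in Minkowski spacetime, arXiv preprint, July 2023.

\bibitem[Sc48]{Sc48} E. Schmidt, Die Brunn--Minkowskische Ungleichung und ihr Spiegelbild sowie die isoperimetrische Eigenschaft der Kugel in der euklidischen und nichteuklidischen Geometrie I, \emph{Math. Nachr.} 1 (1948), 81--157.

\bibitem[TW22]{TW22} C.-J. Tsai and K.-H. Wang, An isoperimetric-type inequality for spacelike submanifold in the Minkowski space, \emph{Int. Math. Res. Not.} (2022), arXiv:2004.05282.

\end{thebibliography}

\end{document}
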